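# The double centralizer theorem for quantum walled Brauer–Clifford superalgebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $V_q$ be the natural module of the quantum queer superalgebra $U_q=U_q(\mathfrak q(n))$ over $\mathbb C(q)$, and put $V_q^{r,s}=V_q^{\otimes r}\otimes (V_q^*)^{\otimes s}$.

**Previous results.** Benkart, Guay, Jung, Kang and Wilcox [BGJKW] proved that the quantum walled Brauer–Clifford superalgebra $BC_{r,s}(q)$ surjects onto $\operatorname{End}_{U_q}(V_q^{r,s})$, bijectively if $n\ge r+s$. The case $q=1$ is due to Jung and Kang [JK]. Brown, Davidson and Kujawa [BDK] described the kernel and obtained the sharp range of bijectivity, $r+s<\binom{n+2}{2}$; see also Savage [Sa]. This settles one half of Schur–Weyl duality.

The other half asks whether
$$\Psi:\ U_q\longrightarrow \operatorname{End}_{BC_{r,s}(q)}(V_q^{r,s})$$
is surjective. It is posed as an open question in [BGJKW], directly after their main theorem. The answer is yes for $s=0$ [Ol]. The analogous map is always surjective for $U_q(\mathfrak{gl}_n)$ [DDS], and is surjective for $\mathfrak{gl}(m|n)$ when $m-n\ge r+s$ [Ri].

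**New result.** We answer the question for all $n,r,s$. Call $(r,s)$ *obstructed* if there are integers $i,j\ge1$ and $p\ge2$ with
$$i+j+p=n+2,\qquad r\ge ip+\binom i2,\qquad s\ge jp+\binom j2 .$$

**Theorem.** *The map $\Psi$ is surjective if and only if its analogue at $q=1$ is surjective. The answer is symmetric in $r$ and $s$. For $r\ge s$, surjectivity fails exactly in the following cases:*

- *$n\ge4$ and $(r,s)$ is obstructed;*
- *$n=3$, and either $s=2$ and $r\ge5$, or $(r,s)\in\{(3,3),(4,3),(5,3),(4,4)\}$;*
- *$n=r=s=2$.*

*In all other cases, the images of $U_q$ and $BC_{r,s}(q)$ are each other's full centralizers.*

In particular, the double centralizer property holds if $\min(r,s)\le1$ or $\max(r,s)<n$. This covers the whole range $n\ge r+s$ of [BGJKW]. For $n\ge4$ and $r=s$, it holds exactly when $r<n$. For $n\ge3$ and $s=2$, it holds exactly when $r\le\binom{n+1}2-2$.

At $q=1$, Coulembier [Co, §3.3] recovered $\mathbb C[Q(n)]$ from all mixed tensor spaces taken together. The last lemma of §3.2 in the arXiv version of [Co] passes from this to finitely many tensor spaces, and would imply that surjectivity always holds at $q=1$. That step is not valid in general, because larger tensor spaces can impose new relations on smaller ones. Section 5 contains an explicit counterexample.

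We use the coalgebra viewpoint of [DDS] and [BGJKW, §5], a queer version of the Littlewood complexes of [SSW], and translation functors in the spirit of [Br].

## 2. Conventions and standard facts

We work at $q=1$ unless stated otherwise. Homomorphisms and centralizers are taken in the super sense, and parity shifts are ignored.

Put $\mathfrak g=\mathfrak q(n)$, $G=Q(n)$ and $G_0=GL_n$. Let $V$ be the natural module, $V_0$ its even part, and $T=T_{r,s}=V^{\otimes r}\otimes (V^*)^{\otimes s}$. Let $S=S_{r,s}$ be the tensor product of the Sergeev algebras of degrees $r$ and $s$. The walled Brauer–Clifford algebra $B$ is generated by $S$ and $e=\iota\pi$. Here $\pi:T_{r,s}\to T_{r-1,s-1}$ contracts the two middle factors, and $\iota$ inserts the canonical invariant. Put
$$W=T/S\iota(T_{r-1,s-1}).$$

A *singular vector* is a nonzero weight vector killed by all even and odd positive root vectors. All partitions labelling $\mathfrak q$-modules are strict, and $\lambda^\circ=(\lambda_2,\lambda_3,\dots)$. We use the following facts, mostly due to Sergeev; see [CW, Chs. 2, 3, 5] and [Ma, III.8].

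**(F1)** The simple $G$-modules $L(\nu)$ are indexed by weakly decreasing $\nu\in\mathbb Z^n$ with no repeated nonzero entry. For each odd $k$, some central $z_k\in U(\mathfrak g)$ acts on every singular vector of weight $\nu$ by $\psi_k(\nu)=\sum_i\nu_i^k$.

**(F2)** The Sergeev algebras and the modules $V^{\otimes r}$ are semisimple. The blocks of the former cut out the isotypic components of the latter. The constituents are the $L(\lambda)$ with $|\lambda|=r$ and $\ell(\lambda)\le n$. The character of $L(\lambda)$ is $2^{-\lfloor\ell(\lambda)/2\rfloor}Q_\lambda$, where $Q_\lambda$ is Schur's $Q$-function.

**(F3)** $L(\lambda)$ occurs in $L(\kappa)\otimes L((c))$ if and only if $|\lambda|=|\kappa|+c$ and $\lambda_1\ge\kappa_1\ge\lambda_2\ge\cdots$. The same condition describes the $\mathfrak q(n-1)$-constituents $L(\kappa)$ of the part of $L(\lambda)$ where one fixed coordinate of the weight equals $c$. It forces $c\le\lambda_1$, and it forces $\kappa=\lambda^\circ$ if $c=\lambda_1$.

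A *queer matrix* over a supercommutative algebra $\Lambda$ has arbitrary entries $\mathbf x_{ij}=x_{ij}+\bar x_{ij}\in\Lambda$, written as even plus odd. Multiplication is ordinary matrix multiplication, and $Q(n)(\Lambda)=GL_n(\Lambda)$. The operation $X^\tau=(x_{ji}+\sqrt{-1}\,\bar x_{ji})$ reverses products.

**(F4)** Let $X$ be a generic $a\times n$ queer matrix, with $Q(a)\times Q(n)$ acting by $X\mapsto k^\tau Xg$. Then $\mathbb C[X]=\bigoplus_\lambda\mathbb C[X]^\lambda$, where $\mathbb C[X]^\lambda$ is isotypic of type $L(\lambda)$ for both groups.

The PBW theorem gives one further fact, since each odd root vector occurs at most once in a PBW monomial.

**(F5)** Suppose a finite-dimensional $\mathfrak q(m)$-module is generated by a $\mathfrak{gl}_m$-highest weight vector of weight $\kappa$. Then all coordinates of all its weights lie in $[\kappa_m-m+1,\ \kappa_1+m-1]$.

## 3. The Koszul homology of $XY=0$

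Let $X$ and $Y$ be generic queer matrices of sizes $a\times n$ and $n\times b$. The group $Q(a)\times G\times Q(b)$ acts on $P=\mathbb C[X,Y]$ through $(X,Y)\mapsto(k^\tau Xg,\ g^{-1}Yh)$. If $E,F$ are the natural modules of $Q(a),Q(b)$, then
$$P=\operatorname{Sym}(E\otimes V_0)\otimes\operatorname{Sym}(V_0^*\otimes F).$$

Let $\mathfrak u\subset E\otimes F$ be spanned by the even and odd parts of the entries of $XY$. Regard it as an abelian Lie superalgebra acting on $P$ by multiplication. Define the Koszul complex and its homology by
$$K=P\otimes{\textstyle\bigwedge}\mathfrak u,\qquad H_i=H_i(\mathfrak u,P),\qquad R=H_0=P/(XY).$$
We add a subscript $n$ when needed; thus $R_0=\mathbb C$.

A superscript $\lambda,\mu$ denotes the $Q(a)\times Q(b)$-isotypic component of *type* $(\lambda,\mu)$. Write $M\sim M'$ if each of $M,M'$ is a direct summand of a finite sum of copies of the other. As a $\mathfrak g$-module, $H_i^{\lambda,\mu}$ is $\sim$ to each of its nonzero $Q(a)\times Q(b)$-weight spaces. So, up to $\sim$, it does not depend on $a\ge\ell(\lambda)$ and $b\ge\ell(\mu)$. We take $a,b$ as large as needed.

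For $(a,b)=(r,s)$, the parts of $P$ and $R$ that are multilinear in the rows of $X$ and the columns of $Y$ are $T$ and $W$. Types then correspond to blocks of $S$.

Applying $\tau$, exchanging $X$ and $Y$, and reversing $1,\dots,n$ gives a symmetry. It exchanges $\lambda$ and $\mu$, and sends a weight $\nu$ to $-\nu^{\rm rev}$.

**Lemma 1 (linkage).** *The element $z_k$ acts on $H_i^{\lambda,\mu}$ by $\psi_k(\lambda)-\psi_k(\mu)$. Hence every composition factor $L(\nu)$ satisfies, for all $d>0$,*
$$\#\{l:\nu_l=d\}-\#\{l:\nu_l=-d\}=[d\in\lambda]-[d\in\mu].\tag{1}$$

*Proof.* Consider the Weyl superalgebra $\mathscr W$ of differential operators on $(a+b)\times n$ queer matrices. Both $\mathfrak g$ and $\mathfrak k=\mathfrak q(a+b)$ map to $\mathscr W$. By (F4), their elements $z_k$ act identically on polynomials, so they have the same image in $\mathscr W$.

Fourier transform in the last $b$ rows makes $P$ a $\mathscr W$-module. The reordering constants are supertraces, which vanish on queer Lie superalgebras. Thus $\mathfrak g$ acts as before. Moreover $\mathfrak k=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u$, where $\mathfrak l=\mathfrak q(a)\oplus\mathfrak q(b)$ acts with the $\mathfrak q(b)$-weights negated.

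We now use the argument of Casselman and Osborne [CO]. In $U(\mathfrak k)$, write $z_k\in z'+\mathfrak uU(\mathfrak k)\mathfrak u^-$ with $z'$ central in $U(\mathfrak l)$. Both $z_k$ and $z'$ define endomorphisms of the $\delta$-functor $H_*(\mathfrak u,-)$ on $\mathfrak k$-modules. They agree in degree $0$, hence in all degrees by dimension shifting.

All Borel subalgebras containing the standard Cartan subalgebra are conjugate under permutations. So $z'$ acts on a simple $\mathfrak l$-module of highest weight $(\lambda,-\mu^{\rm rev})$ by $\psi_k(\lambda)-\psi_k(\mu)$. Equation (1) follows from the Vandermonde determinant. ∎

**Lemma 2 (row removal).** *Every weight $\nu$ of $H_{i,n}^{\lambda,\mu}$ has $\nu_1\le\lambda_1$. The part with $\nu_1=\lambda_1$ is $\sim H_{i,n-1}^{\lambda^\circ,\mu}$ as a $\mathfrak q(n-1)$-module. For $i=0$, no nonzero element of this part is killed by a power of $x_{11}$. The symmetric statements hold for $-\nu_n$, $\mu_1$ and $y_{n1}$.*

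*Proof.* Only the spaces $\mathbb C[X]^\kappa$ with $\kappa\subseteq\lambda$ contribute to $K^{\lambda,\mu}$. They have degree at most $\lambda_1$ in the first column of $X$. So $\nu_1\le\lambda_1$, and the part with $\nu_1=\lambda_1$ does not involve the first row of $Y$.

Setting that row to zero gives the quotient complex $\operatorname{Sym}(E)\otimes K_{n-1}$. The part in question maps isomorphically onto $(\operatorname{Sym}^{\lambda_1}E\otimes K_{n-1})^{\lambda,\mu}$. By (F3), exactly the type $(\lambda^\circ,\mu)$ of $K_{n-1}$ contributes. Finally, $x_{11}$ is a non-zero-divisor in $\operatorname{Sym}(E)\otimes R_{n-1}$. ∎

Put $\mathfrak u'=(E\otimes F)/\mathfrak u$. It has one even and one odd basis vector for each entry of $XY$. By the Cauchy identity,
$$\operatorname{ch}\operatorname{Sym}\mathfrak u'=\sum_\mu2^{-\ell(\mu)}Q_\mu\otimes Q_\mu .\tag{2}$$

**Lemma 3.** *Let $M_i^d=\operatorname{Hom}_{G_0}(V_0^{\otimes d},H_i)$.*

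*(a) The natural map $E^{\otimes d}\otimes\operatorname{Sym}\mathfrak u'\to M_0^d$ is surjective. In types with $\lambda_1\le n$ it is bijective, and $M_i^d$ vanishes in those types for $i>0$.*

*(b) Every type in $M_0^d$ has $\mu_1\le n$.*

*Proof.* (a) Apply the fundamental theorems of invariant theory for $GL_n$, after adjoining $d$ even basis vectors to $F$. They show that
$$E^{\otimes d}\otimes\operatorname{Sym}(E\otimes F)\to\operatorname{Hom}_{G_0}(V_0^{\otimes d},P)$$
is surjective, and that its kernel involves only Schur functors of $E$ with more than $n$ rows. These are summands of modules $\bigwedge^{n+1}E\otimes E^{\otimes k}$. Since $\bigwedge^{n+1}E\cong L((n+1))$, all their types have $\lambda_1>n$, and this persists after tensoring with $\bigwedge\mathfrak u$. The source is free over $\operatorname{Sym}\mathfrak u$, so taking Koszul homology proves (a).

(b) Modulo $XY=0$, each generator in $\mathfrak u'$ involving the first column of $Y$ can be written as an expression linear in the $n$ odd variables $\bar y_{11},\dots,\bar y_{n1}$. Any product of $n+1$ such generators is therefore zero in $R$. ∎

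## 4. Singular vectors

Call $(\nu;\lambda,\mu)$ a *singular triple* in rank $n$ if $R_n^{\lambda,\mu}$ has a $\mathfrak g$-singular vector of weight $\nu$. Put
$$p=\max(\lambda_1,\mu_1),\qquad c=\max(\nu_1,-\nu_n).$$
By Lemma 2, $0\le c\le p$.

**Proposition 4.** *If $c<p$, then $\lambda_1=\mu_1=n$.*

*Proof.* By (1), $\lambda$ and $\mu$ have the same parts greater than $c$. In particular $\lambda_1=\mu_1=p$. We prove $p=n$ by induction on $n$ and, for fixed $n$, on $p-c$. Choose the singular vector $w$ to be homogeneous and also singular for $Q(a)\times Q(b)$.

**The case $c=0$.** Here $w$ is $G_0$-invariant, so $p\le n$ by Lemma 3(b). If $x_{11}w\ne0$, then $(\varepsilon_1;\lambda+\varepsilon_1,\mu)$ is a singular triple, contradicting (1) at $d=p+1$. By $G_0$-invariance, $x_{1l}w=0$ for all $l$. Thus $zw=0$, where $z=\sum_lx_{1l}y_{l1}$.

Now $z$ is a nonzero even highest weight vector in $\mathfrak u'$. By Lemma 3(a), $w$ lifts to a singular vector $\tilde w\in\operatorname{Sym}\mathfrak u'$. The product $z\tilde w$ is nonzero, of type $(\lambda+\varepsilon_1,\mu+\varepsilon_1)$. If $p<n$, Lemma 3(a) gives $zw\ne0$. Hence $p=n$.

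**The case $c>0$.** By symmetry assume $c=\nu_1$. Add a row $(v_l+\bar v_l)_l$ to $X$. Let $H_i^+$ be the part of the new Koszul homology of degree one in that row. The corresponding complex is the cone of a map $F\otimes K\to V\otimes K$. We obtain an exact sequence
$$H_1^+\to F\otimes R\xrightarrow{\ \delta\ }V\otimes R\to H_0^+\to0,\qquad \delta(f_j+\bar f_j)=\sum_l(v_l+\bar v_l)\mathbf y_{lj},$$
where $f_j,\bar f_j$ is the standard basis of $F$.

Restrict this sequence to type $(\lambda,\mu)$ and to the generalized eigenspace of $z_3$ with eigenvalue $\psi_3(\nu)+(c+1)^3-c^3$. The third term then contains the singular vector $v_1\otimes w$, of weight $\nu+\varepsilon_1$. The function $d\mapsto(d+1)^3-d^3$ is injective for $d\ge0$. So Lemma 1 and (F3) show the following.

- Only $H_i^{\lambda^+,\mu}$ contributes to $H_i^+$, where $\lambda^+$ is obtained by raising a part $c$ to $c+1$.
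- Only $F\otimes R^{\lambda,\mu^-}$ contributes to $F\otimes R$, where $\mu^-$ is obtained by lowering a part $c+1$ to $c$.

A term is zero if the indicated strict partition does not exist.

Suppose $c+1$ belongs to neither $\lambda$ nor $\mu$. Then the second term is zero, so $(\nu+\varepsilon_1;\lambda^+,\mu)$ is a singular triple. Here $c+1<p$, and induction applies.

Otherwise $c+1$ belongs to both. Then the outer terms vanish, and $v_1\otimes w=\delta(u)$ for a singular vector $u\in F\otimes R^{\lambda,\mu^-}$. So $(\nu+\varepsilon_1;\lambda,\mu^-)$ is a singular triple. If $c+1<p$, induction applies again.

It remains to treat $c+1=p$, so that $\mu_1^-=c$. By Lemma 2,
$$((\nu_2,\dots,\nu_n);\lambda^\circ,\mu^-)$$
is a singular triple in rank $n-1$. Its largest part is $c>0$, so $n\ge2$. Also $\nu_2<c$ by (F1). If $-\nu_n<c$, induction on $n$ gives $c=n-1$, as required.

Finally, suppose $\nu_n=-c$. The vector $u$ has $Q(b)$-weight $\mu$, and $\mu^-_1<\mu_1$. Therefore $u=f_1\otimes u_1+\bar f_1\otimes u_2$. The coefficients of $v_n$ and $\bar v_n$ in $\delta(u)$ vanish:
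$$y_{n1}u_1\pm\bar y_{n1}u_2=0,\qquad \bar y_{n1}u_1\pm y_{n1}u_2=0 .$$
Hence $y_{n1}^2u_1=y_{n1}^2u_2=0$. Both $u_1,u_2$ have last weight coordinate $-\mu_1^-$. Lemma 2 gives $u=0$, a contradiction. ∎

Call $(\lambda,\mu)$ *critical* if
$$\lambda_i=\mu_j=n+2-i-j\ge2\quad\text{for some }i,j.$$
In that case $(|\lambda|,|\mu|)$ is obstructed, because the partitions are strict.

**Corollary 5.** *Let $(\nu;\lambda,\mu)$ be a singular triple with $(\lambda,\mu)$ not critical. Write $\nu=(\alpha,0,\dots,0,-\beta^{\rm rev})$ with $\alpha,\beta$ strict partitions. Then either $(\lambda,\mu)=(\alpha,\beta)$, or*
$$\lambda=(\alpha,1),\qquad\mu=(\beta,1),\qquad\ell(\alpha)+\ell(\beta)=n-1.$$

*Proof.* As long as $c=p>0$, remove a first part of $\lambda$ or $\mu$ by Lemma 2. By Proposition 4, this ends either with two empty partitions, or in a rank $m\ge1$ with both first parts equal to $m$. In the latter case, $m\ge2$ would make $(\lambda,\mu)$ critical. ∎

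## 5. Surjectivity in the unobstructed range

Now let $X,Y$ be $n\times n$, and let $t$ be an even variable of bidegree $(1,1)$. Put
$$A=\mathbb C[X,Y,t]/(XY-tI,\ YX-tI),\qquad C=A/tA.$$
In rank $0$ we have $A=\mathbb C[t]$. Let $N\subset A$ be the ideal of elements killed by a power of $t$, and let $D$ be its image in $C$.

The group $G$ acts on $A$ in two commuting ways: by $(X,Y)\mapsto(Xg,g^{-1}Y)$, and by the conjugate of this action under $(X,Y)\mapsto(X^\tau,Y^\tau)$.

**Lemma 6.** *At $q=1$, the map $\Psi$ is surjective if and only if $N_{r,s}=0$. In that case it is also surjective over $\mathbb C(q)$.*

*Proof.* The dual of $\operatorname{End}_S(T)$ is $T^*\otimes_ST=\mathbb C[X,Y]_{r,s}$. Write queer matrices as $2n\times2n$ supermatrices. Commutation with $e$ then imposes the multiples of the relations
$$(XY)_{ij}\delta_{kl}=\delta_{ij}(YX)_{kl};$$
compare [BGJKW, §5]. These say that $XY$ and $YX$ equal the same even scalar. Hence
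$$\operatorname{End}_B(T)^*=T^*\otimes_BT=A_{r,s}.$$

Since $G$ is connected, $U(\mathfrak g)$ separates the elements of $\mathbb C[G]$. So $\Psi$ is surjective exactly when the matrix coefficient map $A_{r,s}\to\mathbb C[G]$, given by $Y\mapsto X^{-1}$ and $t\mapsto1$, is injective. Its kernel is $N_{r,s}$, because $A[t^{-1}]=\mathbb C[G][t^{\pm1}]$.

The generators of $BC_{r,s}(q)$, and rescaled generators of $U_q$, act by matrices regular at $q=1$ and specialize to generators of the classical actions [BGJKW, §3]. On passing from $q=1$ to generic $q$, the dimension of the image of $\Psi$ cannot decrease, and that of its target cannot increase. ∎

**Example.** For $n\ge2$, let $\omega=\prod_{l=1}^n\bar x_{1l}\bar y_{l2}\in A_{n,n}$. Multiply the odd part of $(XY)_{12}=0$ by all factors of $\omega$ except $\bar y_{k2}$. This gives $x_{1k}\omega=0$. Also $\bar x_{1k}\omega=0$, so $t\omega=0$.

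To see that $\omega\ne0$, set to zero $t$, all rows of $X$ but the first, and all columns of $Y$ but the second. The quotient is the ring $R$ with $a=b=1$. There $\omega$ is a nonzero multiple of $(\sum_l\bar x_{1l}\bar y_{l2})^n$, which is nonzero by Lemma 3(a). Thus $N_{n,n}\ne0$.

In bidegree $(r,s)$, the relations $XY=0$ replace $T$ by $W$ in $T^*\otimes_ST$. The relations $YX=0$ replace $T^*$ by its analogous quotient $W'$. Therefore
$$C_{r,s}=W'\otimes_SW=\bigoplus_{\lambda,\mu}C^{\lambda,\mu},\tag{3}$$
where $C^{\lambda,\mu}$ is the image of $\mathbb C[X]^\lambda\otimes\mathbb C[Y]^\mu$. Since $S$ is semisimple, $C^{\lambda,\mu}$ is isomorphic to a direct summand of $R^{\lambda,\mu}$ for either $G$-action.

**Proposition 7.** *The ideal $D$ has zero intersection with the sum of the noncritical components $C^{\lambda,\mu}$.*

*Proof.* Otherwise the intersection contains a bihomogeneous vector $f$ that is singular for both actions. By Corollary 5, a noncritical type determines its singular weight, and that weight together with the bidegree determines the type. So $f$ lies in a single $C^{\lambda,\mu}$ and has biweight $(\nu,\nu)$, with $\nu$ as in Corollary 5.

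Suppose $\alpha\ne\varnothing$, so that $\nu_1=\lambda_1$. Define
$$\rho:A_n\to\mathbb C[x^{\pm1},\bar x]\otimes A_{n-1},\qquad X\mapsto\operatorname{diag}(\mathbf x,X'),\quad Y\mapsto\operatorname{diag}(t\mathbf x^{-1},Y'),\quad t\mapsto t.$$
This map preserves $t$-torsion. Modulo $t$, it therefore sends $f$ into $\mathbb C[x^{\pm1},\bar x]\otimes D_{n-1}$. By (F3), the coefficients of $\rho(f)$ have type $(\lambda^\circ,\mu)$. The nonzero ones are singular for both actions, of weight $(\nu_2,\dots,\nu_n)$. We claim that $\rho(f)\ne0$.

Let $J\subset C$ be the ideal generated by the first row and first column of $Y$. It is graded by the type of the $X$-factor. Every biweight in its $\lambda$-component has at least one first coordinate smaller than $\lambda_1$. Hence $f\notin J$. The variable $x_{11}$ occurs in none of the defining relations of $C/J$. Thus $f\ne0$ in $C[x_{11}^{-1}]$.

Over this localization, Gaussian elimination gives $X=k\operatorname{diag}(\mathbf x_{11},X')g$, with $k$ lower and $g$ upper unitriangular. The relations $XY=YX=0$ give $gYk=\operatorname{diag}(0,Y')$ and $X'Y'=Y'X'=0$. As $f$ is singular for both actions,
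$$f(X,Y)=f\big(\operatorname{diag}(\mathbf x_{11},X'),\operatorname{diag}(0,Y')\big).$$
This proves the claim.

We can thus remove all parts of $\alpha$ and, by symmetry, all parts of $\beta$. We end with a nonzero element of $D$ of bidegree $(0,0)$, or of bidegree $(1,1)$ in rank $1$. Neither exists. Constants are not $t$-torsion. In rank $1$, the space $A_{1,1}$ is spanned by $t$ and $\bar xy$, whose images $1$ and $\bar x/x$ in $\mathbb C[Q(1)]$ are linearly independent. ∎

Since $N\cap tA=tN$, the module $N_{r,s}$ is filtered by quotients of the modules $D_{r-k,s-k}$. By Proposition 7, $D$ embeds in the sum of the critical components. This proves the following.

**Corollary 8.** *For either action, every composition factor of $N_{r,s}$ occurs in some $R^{\lambda,\mu}$, with $(\lambda,\mu)$ critical of sizes $(r-k,s-k)$ and $k\ge0$. In particular, $\Psi$ is surjective if $(r,s)$ is not obstructed.*

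For $n=1$ no pair is obstructed, so that rank is finished.

## 6. Failure of surjectivity

**Proposition 9.** *Let $\lambda=(\alpha,\lambda')$ and $\mu=(\beta,\mu')$ be strict partitions of $r$ and $s$. Suppose that*
$$\lambda'_1=\mu'_1=m:=n-\ell(\alpha)-\ell(\beta)\ge2,$$
*and that one of the diagrams $\lambda',\mu'$ contains the other. Suppose also that either $\ell(\lambda)+\ell(\mu)\le n$, or $n=3$ and $\lambda=\mu=(3,1)$. Then $\Psi$ is not surjective, either at $q=1$ or over $\mathbb C(q)$.*

*Proof.* Pad $\lambda,\mu$ with zeros to length $n$, and put $\gamma=\lambda-\mu^{\rm rev}$. Every weight of $T^{\lambda,\mu}$ is at most $\gamma$. The middle block of $m$ coordinates of $\gamma$ contains both $m$ and $-m$.

*Step 1: a $G_0$-constituent of $H_0$ absent from $H_1$.* Suppose $\mu'\subseteq\lambda'$. By Lemma 3 in rank $m$, together with (2) and (F3), some $GL_m$-module of highest weight $\kappa\in\mathbb Z_{\ge0}^m$ occurs in $H_{0,m}^{\lambda',\mu'}$ but not in $H_{1,m}^{\lambda',\mu'}$. If $\lambda'\subseteq\mu'$, the same holds with $\kappa\in\mathbb Z_{\le0}^m$.

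Repeated use of Lemma 2 shows that the $G_0$-module of highest weight
$$\nu=(\alpha,\kappa,-\beta^{\rm rev})$$
occurs in $H_0^{\lambda,\mu}$ but not in $H_1^{\lambda,\mu}$.

*Step 2: deformation.* Let $\mathcal O=\mathbb C[[q-1]]$. We may replace $\mathbb C(q)$ by the fraction field of $\mathcal O$. Define $T,S,\iota,\pi,W$ over $\mathcal O$ by the formulas of [BGJKW]. Now $S$ is a tensor product of Hecke–Clifford algebras. It is $\mathcal O$-free with semisimple reduction, so its blocks lift and types remain defined.

The module $W$ is the cokernel of
$$S\otimes T_{r-1,s-1}\to T,\qquad h\otimes v\mapsto h\iota(v).\tag{4}$$
The map $\iota$ commutes with $S_{r-1,s-1}$ acting on the outer factors. Moreover, [BGJKW, §3] proves
$$(\mathsf c_r-\mathsf c_1^*)\iota=0,\qquad(\mathsf t_{r-1}-\mathsf t_1^*)\iota\iota=0,$$
where $\mathsf c,\mathsf t$ denote the Clifford and Hecke generators. These give three families of elements in the kernel of (4).

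At $q=1$, the quotient of $S\otimes T_{r-1,s-1}$ by the $S$-span of the first two families is the multilinear part of $P\otimes\mathfrak u$. The third family generates the Koszul boundaries. It follows that
$$Z=\operatorname{Tor}_1^{\mathcal O}(W,\mathbb C)$$
is a quotient of the multilinear part of $H_1$, compatibly with $\mathfrak g$ and with types. The structure theorem for finitely generated $\mathcal O$-modules, applied to each weight space, gives
$$\operatorname{ch}W^{\lambda,\mu}_{\rm generic}=\operatorname{ch}W^{\lambda,\mu}_{q=1}-\operatorname{ch}Z^{\lambda,\mu}.$$

The subalgebra $U_q(\mathfrak{gl}_n)\subset U_q$ acts semisimply. By Step 1, the generic $T^{\lambda,\mu}$ therefore contains a homogeneous $U_q(\mathfrak{gl}_n)$-highest weight vector $w$ of weight $\nu$ with nonzero image in $W$.

*Step 3: an endomorphism.* Let $\mathcal H=\{v\in T:\pi Sv=0\}$. We claim that its weight space $\mathcal H_\gamma^{\lambda,\mu}$ is nonzero for generic $q$.

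If $\ell(\lambda)+\ell(\mu)\le n$, a tensor of weight $\gamma$ uses disjoint sets of indices in $V$ and in $V^*$. So $\mathcal H_\gamma^{\lambda,\mu}=T_\gamma^{\lambda,\mu}\ne0$.

In the remaining case, apply the argument of Step 2 to $\mathcal H^*$, using the transpose of $\pi$ in place of $\iota$. The corresponding identities for $\pi$ are also proved in [BGJKW, §3]. It suffices to show that $\gamma=(3,0,-3)$ is a weight of $H_0^{\lambda,\mu}$ but not of $H_1^{\lambda,\mu}$. Lemma 2 reduces this to rank $1$ and type $((1),(1))$. There the Koszul complex is the proper inclusion $\mathfrak u\subset E\otimes F$. This proves the claim.

By semisimplicity of $S$, there is an $S$-homomorphism
$$\phi:T\to W\to\mathcal H_\gamma\subset T$$
with $\phi(w)\ne0$. Since $e\phi=\phi e=0$, it lies in the centralizer of $BC_{r,s}(q)$.

*Step 4: $\phi$ is not in the image of $\Psi$.* It suffices to show that $\gamma$ is not a weight of $U_qw$.

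Let $U_{\mathcal O}$ be generated by the elements $\tilde{\mathsf u}_{ij}=(\mathsf u_{ij}-\delta_{ij})/(q-1)$, where $\mathsf u_{ij}$ are Olshanski's generators. Then $U_{\mathcal O}/(q-1)$ is a quotient of $U(\mathfrak g)$. Indeed, modulo $q-1$, the RTT relation divided by $(q-1)^2$ shows that the generators span a Lie superalgebra. It has dimension at most $2n^2$, since $\tilde{\mathsf u}_{-i,-i}\equiv-\tilde{\mathsf u}_{ii}$, and its action on $V$ maps it onto $\mathfrak g$.

Thus $M=U_{\mathcal O}w/(q-1)U_{\mathcal O}w$ is a $\mathfrak g$-module with the same character as $U_qw$. It is generated by a $\mathfrak{gl}_n$-highest weight vector $\bar w$ of weight $\nu$.

Consider the standard parabolic subalgebra with Levi factor
$$\mathfrak m=\mathfrak q(1)^{\ell(\alpha)}\oplus\mathfrak q(m)\oplus\mathfrak q(1)^{\ell(\beta)}.$$
All weights of $M$ are at most $\gamma$, and $\gamma-\nu$ lies in the root lattice of $\mathfrak m$. So the nilradical kills $\bar w$, and $M_\gamma\subset U(\mathfrak m)\bar w$. By (F5), the middle coordinates of weights of $U(\mathfrak m)\bar w$ exceed $-m$ if $\kappa\ge0$, and are less than $m$ if $\kappa\le0$. Hence $M_\gamma=0$.

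At $q=1$ the same proof works with the deformation steps omitted. ∎

We now obtain all the failures listed in the Theorem. Proposition 9 is symmetric in $\lambda,\mu$, so assume $r\ge s$.

**Obstructed pairs with $s<n$.** Let $(i,j,p)$ be as in the definition. Then $i\ge2$, since $i=1$ gives $s\ge p+(p+1)+\dots+n$. If $j=1$, we may replace $(i,j,p)$ by $(n+1-s,1,s)$. Take
$$\lambda=(p+i-1,\dots,p),\qquad\mu=(p+j-1,\dots,p),$$
and enlarge their first parts to reach sizes $r$ and $s$. When $j=1$, the partition $\mu$ needs no enlargement. Proposition 9 applies with $\lambda'=\mu'=(p)$.

**Pairs with $r\ge s\ge n\ge4$.** Use the following choices, omitting zero parts.

| Range | $\lambda$ | $\mu$ | $m$ |
|---|---|---|---|
| $r\le2n-1$ | $(n,r-n)$ | $(n,s-n)$ | $n$ |
| $r\ge2n,\ s\le2n-3$ | $(r-n+1,n-1)$ | $(n-1,s-n+1)$ | $n-1$ |
| $s\ge2n-2$ | $(r-n+2,n-2)$ | $(s-n+2,n-2)$ | $n-2$ |

The first row also handles $(2,2)$ for $n=2$, and $(3,3),(4,3),(5,3),(4,4)$ for $n=3$. This completes the proof for $n\ge4$.

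## 7. Ranks two and three

It remains to prove $N_{r,s}=0$ in two ranges:

- $n=2$, $r\ge s\ge2$ and $r\ge3$;
- $n=3$, $r\ge s\ge3$ and $r+s\ge9$.

Let $\sigma(\gamma)$ denote the sum of the positive entries of a weight $\gamma$.

**Lemma 10.** *Let $\nu,\gamma$ be weights as in (F1), with $\sum\nu_i=r-s$ and $\sigma(\gamma)\le r$. Suppose the entries of $\gamma$ are nonzero and have distinct absolute values. Suppose that, for some $k\ge1$, we have $0\le\nu_i\le\gamma_i$ for $i\le k$ and $\nu_i=\gamma_i$ for $i>k$. Then $L(\nu)$ is not a composition factor of $N_{r,s}$.*

*Proof.* No other simple $G$-module has the central character of $L(\gamma)$. Self-extensions of $L(\gamma)$ split, because the Cartan subalgebra acts on the $\gamma$-weight space through a semisimple Clifford algebra. So $L(\gamma)$ is projective. It is therefore a direct summand of $T_{\sigma(\gamma),\sigma(-\gamma)}$, in which it is a composition factor.

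Put $h=\sum(\gamma_i-\nu_i)$ and $M=L(\gamma)\otimes(V^*)^{\otimes h}$. This module is projective. It is a summand of $T_{r,s}$, since $V$ is a summand of $V\otimes V^*\otimes V$.

Apply (F3) for $\mathfrak q(k)$ to the part of $L(\nu)$ with last coordinates $\nu_{k+1},\dots,\nu_n$. This gives a singular vector of weight $\gamma$ in $L(\nu)\otimes V^{\otimes h}$. Hence $\operatorname{Hom}_G(M,L(\nu))\ne0$.

On the other hand, $B$ surjects onto $\operatorname{End}_G(T)$ by [JK]. So the composition map
$$T^*\otimes_B\operatorname{Hom}_G(M,T)\to M^*$$
is bijective: this holds with $T$ in place of $M$, and passes to summands. As $M$ is projective, this is the map $\operatorname{Hom}_G(M,A_{r,s})\to\operatorname{Hom}_G(M,\mathbb C[G])$. Thus $\operatorname{Hom}_G(M,N_{r,s})=0$. ∎

**Rank two.** Critical pairs have $\lambda_1=\mu_1=2$. By Corollary 8 and Lemmas 1 and 2, the possible highest weights of composition factors of $N_{r,s}$ are
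$$(0,0),\quad(1,0),\quad(1,-1),\quad(2,-2).$$
Lemma 10 excludes them using $\gamma=(2,1),(2,1),(2,-1),(3,-2)$, respectively.

**Rank three.** Critical pairs with $|\lambda|\ge|\mu|$ have $\lambda_1=\mu_1=3$ or $\lambda_2=\mu_1=2$. Lemmas 1 and 2 leave the following possibilities for $\nu$.

| $\nu$ | $\gamma$ | $\sigma(\gamma)$ |
|---|---|---|
| $(0,0,0),(1,0,0),(2,0,0),(2,1,0)$ | $(3,2,1)$ | $6$ |
| $(1,0,-1),(2,0,-1),(2,1,-1)$ | $(3,2,-1)$ | $5$ |
| $(2,0,-2),(2,1,-2)$ | $(3,1,-2)$ | $4$ |
| $(3,0,-3),(3,1,-3)$ | $(4,1,-3)$ | $5$ |
| $(3,2,-3)$ | $(4,2,-3)$ | $6$ |
| $(3,2,-2)$ | $(4,3,-2)$ | $7$ |
| $(c,0,0),(c,1,0)$, $c\ge3$ | $(c,2,1)$ | $c+3$ |
| $(c,0,-1),(c,1,-1)$, $c\ge3$ | $(c,2,-1)$ | $c+2$ |
| $(c,2,-2)$, $c\ge4$ | $(c,3,-2)$ | $c+3$ |

We have $r-s=\sum\nu_i$, $s\ge3$ and $r+s\ge9$. So Lemma 10 excludes everything except:

- $\nu=(3,2,-2)$ in bidegree $(6,3)$;
- $\nu=(d,0,0)$ in bidegree $(5,5-d)$, for $d=0,1$.

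In each case, $L(\nu)$ is the only possible composition factor for either action.

Consider $\nu=(3,2,-2)$. The factor would have to come from $D_{6,3}$ or $D_{5,2}$. In bidegree $(6,3)$, equation (1) forces the type $((3,2,1),(2,1))$. Its $\nu$-weight space is zero, since three applications of Lemma 2 reduce it to $R_0^{(1),(1)}=0$. In bidegree $(5,2)$, the $(\nu,\nu)$-weight space of $A$ is spanned by monomials in the upper left $2\times2$ block of $X$ and in $y_{33},\bar y_{33}$. These are linearly independent on $Q(2)\times Q(1)$. Hence $N_{6,3}=0$.

For the other two cases, it suffices to show that $D$ contains no $G_0\times G_0$-constituent $V_0^{\otimes d}\boxtimes V_0^{\otimes d}$, for $d=0,1$. Now $C/D$ is the associated graded of $\mathbb C[G]$ for the filtration by the images of the $A_{r,s}$. So we need only show that this constituent has the same multiplicity in $\mathbb C[G]$ as in $C$.

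We have $\mathbb C[G]=\mathbb C[G_0]\otimes\bigwedge\mathfrak{gl}_3^*$. The exterior algebra has the character of eight copies of $\operatorname{End}(L)$, where $L$ is the simple $GL_3$-module of highest weight $(2,1,0)$. The multiplicity in $\mathbb C[G]$ is therefore $8\dim\operatorname{End}_{G_0}(L\otimes V_0^{\otimes d})$. This equals $8$ for $d=0$ and $24$ for $d=1$.

By (3) and (F2), the multiplicity in $C$ is $\langle\chi,\chi\rangle$. Here $\chi$ is the character of $M_0^d$, and $\langle Q_\lambda,Q_\kappa\rangle=2^{\ell(\lambda)}\delta_{\lambda\kappa}$. By Lemma 3 and (2), the types in $M_0^d$ have $\mu_1\le3$, with $\lambda$ obtained from $\mu$ by adding $d$ boxes. The case $\lambda_1=4$ is impossible: by (1), all composition factors would have first coordinate $4$, contradicting (F5) for the submodule generated by a copy of $V_0$. So Lemma 3(a) computes $\chi$.

For $d=0$, each of the eight strict partitions $\mu\subseteq(3,2,1)$ contributes $1$.

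For $d=1$, the Pieri rule gives a term $2^{1-\ell(\lambda)}Q_\lambda\otimes Q_\mu$ for each pair $\mu\subset\lambda\subseteq(3,2,1)$ differing by one box. Four pairs have equal lengths and contribute $4$ each. The other four contribute $2$ each. The total is $24$.

The multiplicities agree, so $N_{5,5}=N_{5,4}=0$. By Lemma 6, this completes the proof of the Theorem. ∎
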